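\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\title{A Telescoping Proof of the Storage-Repair-Bandwidth Tradeoff\\ for $(n,n-1,n-1)$ Exact-Repair Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5em}
\begin{abstract}
This note gives a short proof that layered codes attain the optimal storage-repair-bandwidth tradeoff among all $(n,n-1,n-1)$ exact-repair regenerating codes, linear or not. The cases $(6,5,5)$ and $(7,6,6)$ were first settled by Tian with computer certificates, and he later treated every $n$ by an induction based on conditional copies. We keep the conditional copies but change what is copied. The induction over file distributions then becomes unnecessary, together with the estimate of conditional storage that it requires. The converse reduces to two chains of elementary inequalities for the given code and one telescoping sum.
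\end{abstract}

\section{Introduction}

An $(n,k,d)$ regenerating code spreads a file over $n$ nodes so that any $k$ of them recover it and any $d$ of them can rebuild a lost node. Dimakis et al.~\cite{dimakis} found the tradeoff between storage and repair bandwidth for functional repair. For exact repair with $k=d=n-1$, the first results came from entropy linear programs, which settled $n=4$ \cite{tian4}, $n=5$ \cite{tian5}, and all but one segment for $n=6$ \cite{ct}. Tian \cite{tian67} then completed $n=6$ and $n=7$ using ten machine-checked certificates, the largest with $1144$ terms. In every case the layered code \cite{layered} is optimal.

For linear codes, the same conclusion was proved for all $n$ by Prakash and Krishnan \cite{pk}. Duursma \cite{duursma} reproved it by applying the chain rule along an ordering of the nodes and repeatedly adjoining virtual nodes built from intersections of subspaces. Such intersections are not available for nonlinear codes. Tian \cite{tiangen} recently overcame this obstacle with conditional copies, a device from the study of non-Shannon inequalities \cite{zy,dfz}, and obtained the converse for every $n$. His is the simplest earlier proof that we know of, and it is the one we compare with. Two subsequent preprints address other parameters, namely linear codes with general $(n,k,d)$ \cite{lineargen} and the case $k=4$ \cite{kfour}.

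The proof in \cite{tiangen} conditions the code on an auxiliary variable and regards the result as a new code. It estimates the storage, file size and bandwidth of that code, and combines the three estimates in an induction over all file distributions. The proof in this note works with the given code throughout. It supplies side information about the file in rounds, and each round copies the side information of the previous round \emph{together with} the node contents. Each round then reveals at most $n\alpha-B$ further bits of a file of size $B$, where $\alpha$ is the storage per node. It also lowers the conditional entropies of the repair messages by at least as much as was still unknown about the file. Adding over the rounds gives all the sloped boundary segments at once.

The ordering argument is due to Duursma, and the use of independent conditional copies for this problem is due to Tian. What is offered here is a simpler proof built on those two ideas, not a method independent of them. Section~\ref{sec:compare} states exactly what has been removed.

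\section{Main Result}

The file is uniform on a finite set and has entropy $B>0$. Node $i$ stores a function $W_i$ of the file, with $H(W_i)\le\alpha$, and any $n-1$ nodes determine the file. To repair node $j$, each node $i\ne j$ sends a function $S_{i\to j}$ of $W_i$, with $H(S_{i\to j})\le\beta$, and these $n-1$ messages determine $W_j$. None of the functions is assumed to be linear. As usual, achievable pairs $(\alpha,\beta)$ are considered after normalization by $B$.

\begin{theorem}\label{thm:main}
Let $n\ge2$; in particular, $n$ may be $6$ or $7$. The closure of the achievable region of $(n,n-1,n-1)$ exact-repair regenerating codes consists of the nonnegative pairs satisfying
\begin{align}
(n-1)\alpha&\ge B,\label{eq:storage}\\
nr(r-1)\alpha+n(n-1)\beta&\ge r(r+1)B,\qquad 1\le r\le n-1.\label{eq:facets}
\end{align}
Layered codes and space sharing achieve this region.
\end{theorem}

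We first recall the achievability argument \cite{layered}. Fix $2\le\ell\le n$. For each set of $\ell$ nodes, form a group of $\ell-1$ fresh file bits and their parity, and place one bit of the group on each node of the set. The loss of a node erases at most one bit per group. Hence the other nodes determine the file, and they can repair the lost node by sending their bits from the groups that they share with it. This code has $B=(\ell-1)\binom n\ell$, $\alpha=\binom{n-1}{\ell-1}$ and $\beta=\binom{n-2}{\ell-2}$, so its normalized point is
\[
(a_\ell,b_\ell)=\left(\frac{\ell}{n(\ell-1)},\ \frac{\ell}{n(n-1)}\right).
\]
Substitution gives
\[
nr(r-1)a_\ell+n(n-1)b_\ell-r(r+1)=\frac{(\ell-r)(\ell-r-1)}{\ell-1}.
\]
For $2\le r\le n-1$, the $r$th line in \eqref{eq:facets} therefore passes through the points $\ell=r$ and $\ell=r+1$.

Now let $(a,b)=(\alpha/B,\beta/B)$ satisfy \eqref{eq:storage} and \eqref{eq:facets}, so that $a\ge a_n$. If $a\ge a_2$, the inequality with $r=1$ gives $b\ge b_2$, and the code with $\ell=2$ suffices. Otherwise $a_{r+1}\le a\le a_r$ for some $2\le r\le n-1$. The $r$th inequality then places $(a,b)$ on or above the segment between these two layered points, and space sharing achieves a dense subset of that segment.

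For the converse, \eqref{eq:storage} holds because $n-1$ nodes determine the file. Both \eqref{eq:storage} and \eqref{eq:facets} are closed conditions, so it remains only to prove \eqref{eq:facets} for an arbitrary code.

\section{The Converse via Rounds of Side Information}\label{sec:proof}

Write $W=(W_1,\ldots,W_n)$, $W_{<i}=(W_1,\ldots,W_{i-1})$ and $W_{\le i}=(W_{<i},W_i)$. Since $H(W)=B$, the redundancy of the code is
\begin{equation}\label{eq:T}
T:=\sum_{i=1}^n I(W_i;W_{<i})=\sum_{i=1}^nH(W_i)-B\le n\alpha-B.
\end{equation}
Let $R_j=(S_{i\to j}:i>j)$ collect the messages that node $j$ receives from later nodes. The remaining messages to node $j$ are functions of $W_{<j}$, so
\begin{equation}\label{eq:repair}
H(W_j\mid W_{<j},R_j)=0.
\end{equation}

\subsection{The Side Information}

Let $Z_0$ be a constant. Given the joint law of $(W,Z_s)$, define $Z_{s+1}=(Y_1,\ldots,Y_n)$ by passing the node contents through $n$ independent channels:
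\begin{equation}\label{eq:kernel}
\Pr\{Z_{s+1}=(y_1,\ldots,y_n)\mid W=w\}
=\prod_{i=1}^n\Pr\{(W_{<i},Z_s)=y_i\mid W_i=w_i\}.
\end{equation}
All these variables take finitely many values. No entropy below involves two different rounds, so only the laws of the pairs $(W,Z_s)$ matter. Summing out the other coordinates in \eqref{eq:kernel} shows that
\begin{equation}\label{eq:law}
(W_i,Y_i)\quad\text{has the same law as}\quad\bigl(W_i,(W_{<i},Z_s)\bigr).
\end{equation}

\subsection{The Effect of One Round}

First, a round reveals at most $T$ further bits of the file:
\begin{equation}\label{eq:file}
I(W;Z_{s+1})\le\sum_i I(W_i;Y_i)=\sum_i I(W_i;W_{<i},Z_s)=T+I(W;Z_s).
\end{equation}
The inequality holds because $H(Z_{s+1})\le\sum_iH(Y_i)$, while $H(Z_{s+1}\mid W)=\sum_iH(Y_i\mid W_i)$ by \eqref{eq:kernel}. The two equalities are \eqref{eq:law} and the chain rule. Starting from $I(W;Z_0)=0$, we get $H(W\mid Z_s)\ge B-sT$.

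Second, a round reduces the uncertainty in each $R_j$:
\begin{align}
H(R_j\mid Z_{s+1})
&\le\sum_{i>j}H(S_{i\to j}\mid Y_i)
=\sum_{i>j}H(S_{i\to j}\mid W_{<i},Z_s)\notag\\
&\le H(R_j\mid W_{\le j},Z_s)\notag\\
&=H(R_j\mid W_{<j},Z_s)-H(W_j\mid W_{<j},Z_s)\notag\\
&\le H(R_j\mid Z_s)-H(W_j\mid W_{<j},Z_s).\label{eq:column}
\end{align}
The first line uses subadditivity and then \eqref{eq:law}, which applies because $S_{i\to j}$ is a function of $W_i$. The second is the chain rule for $R_j$, since $W_{<i}$ determines $W_{\le j}$ and every $S_{a\to j}$ with $j<a<i$. The third expands $H(R_j,W_j\mid W_{<j},Z_s)$ in both orders and uses \eqref{eq:repair}. The fourth drops a conditioning variable.

\subsection{Summing over the Rounds}

Add \eqref{eq:column} over $0\le s<r$, where it telescopes, and then over $j$. As $H(R_j)\le(n-j)\beta$,
\begin{equation}\label{eq:sum}
\binom n2\beta\ \ge\ \sum_{j=1}^nH(R_j)
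\ \ge\ \sum_{s=0}^{r-1}\sum_{j=1}^nH(W_j\mid W_{<j},Z_s)
\ =\ \sum_{s=0}^{r-1}H(W\mid Z_s)
\ \ge\ \sum_{s=0}^{r-1}(B-sT).
\end{equation}
By \eqref{eq:T}, the last sum is at least $rB-\binom r2(n\alpha-B)$. Multiplying by $2$ and rearranging gives \eqref{eq:facets}, which completes the proof of Theorem~\ref{thm:main}.\qed

\section{Interpretation and Earlier Proofs}

Nothing in this section is needed for the proof.

\subsection{What the Rounds Reveal}

For the layered code with groups of size $\ell$, the redundancy $T$ is the number of groups. List the bits of each group in node order. Then $Z_s$ reveals precisely the last $s$ bits of every group, because a bit is determined by $(W_{<i},Z_s)$ when it is already revealed or when all the later bits of its group are. Each group thus contributes $\ell-1,\ell-2,\ldots$ bits to the successive terms $H(W\mid Z_s)$. These contributions add up to $\binom\ell2$, which is also what the group contributes to $\binom n2\beta$. Hence \eqref{eq:sum} is tight for $r=\ell-1$ and $r=\ell$.

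For $n=6$ and $r=3$, the segment left open in \cite{ct}, the bound reads
\[
15\beta\ge B+(B-T)+(B-2T),\qquad T\le6\alpha-B,
\]
which gives $6\alpha+5\beta\ge2B$.

The same sum occurs in a classical proof of Tur\'an's theorem \cite{turan}. Suppose that a graph has $B+T$ vertices and no independent set larger than $T$. Delete maximal independent sets one after another. Each deletion removes at most $T$ vertices, and at least one edge for every vertex that remains. The graph therefore has at least $B+(B-T)+\cdots+(B-(r-1)T)$ edges. Inequalities \eqref{eq:file} and \eqref{eq:column} play the roles of these two counts.

\subsection{Comparison with Earlier Proofs}\label{sec:compare}

Up to reversing the node order, $Z_1$ is the auxiliary variable of \cite{tiangen}, and the first round of \eqref{eq:file} is one of the three estimates proved there. The plan of adding one auxiliary variable per round, the $s$th costing at most $sT$, is Duursma's plan for linear codes \cite[Sections 3 and 4]{duursma}. The chain-rule steps in \eqref{eq:column} are a form of his ordered repair bound. Two changes make the proof shorter than that of \cite{tiangen}.

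The main change is to copy the pair $(W_{<i},Z_s)$ over $W_i$ and then discard $Z_s$. In \cite{tiangen}, only node contents are copied, and the construction is repeated inside each posterior distribution. The cost of the next step is then the redundancy of a different code. One must therefore also bound the conditional storage $\sum_iH(W_i\mid Z_1)$, state the claim for every file distribution, apply it to the posteriors and average, and recombine three estimates with binomial weights. With \eqref{eq:kernel}, the chain rule bounds the cost of every round by the same number $T$, and all four of these steps disappear. The coefficients in \eqref{eq:facets} arise as the sum of an arithmetic progression and need not be known in advance.

The second change is to follow the joint entropy of $R_j$ instead of the entropies of the individual messages. The repair condition then enters through a single identity in \eqref{eq:column}, and no separate lemma on ordered repair is needed. The resulting inequality is also slightly stronger than the one stated in \cite{tiangen}, since it bounds $\sum_jH(R_j)$ from below rather than $\sum_{i>j}H(S_{i\to j})$.

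\section{Conclusion}

The tradeoffs for $(6,5,5)$ and $(7,6,6)$, and for $(n,n-1,n-1)$ in general, follow from the two estimates \eqref{eq:file} and \eqref{eq:column}. Like the proof in \cite{tiangen}, this one introduces random variables outside the code. It therefore does not reprove the auxiliary statement of \cite{tian67} about arbitrary symmetric submodular functions, which Theorem~\ref{thm:main} does not require. It also leaves open the question, raised in \cite{tiangen}, of whether Shannon-type inequalities on the code variables suffice for every $n$.

\section*{Disclosure of AI Usage}

The argument and the text of this note were produced by an AI model. No step depends on machine computation.

\end{document}
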